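\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem*{mainthm}{THEOREM}
\newtheorem*{introA}{THEOREM \ref{pages}}
\newtheorem*{introB}{COROLLARY \ref{contact}}
\theoremstyle{definition}
\newtheorem{machinery}[theorem]{MACHINERY}
\newtheorem{construction}[theorem]{CONSTRUCTION}
\newtheorem{example}[theorem]{EXAMPLE}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Ks}{\mathscr K}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Bd}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{section}{-1}

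\title[The range of the splitting of the Milnor number]
{The range of Rudolph's splitting of the Milnor number of a classical fibered link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction; statement of results}

Rudolph \cite{R} associates to a fibered link $\Ks=(S^3,K)$ two integers $\lambda(\Ks)$ and $\rho(\Ks)$, which record the homotopy class of a plane field built from the fibration. He proves that their sum is $\mu(\Ks)$, the first Betti number of the fiber surface. We turn this identity into an exact description of the values that occur.

Say that $\Ks$ has \emph{type} $(g,m)$ if its fiber surface has genus $g\ge0$ and $m\ge1$ boundary components, so that $\mu(\Ks)=2g+m-1$. The Conway polynomial is normalized to be $z$ for the positive Hopf link.

\begin{mainthm}
Suppose $g\ge2$ or $m\ge4$. Let $\lambda,\rho\in\Z$ and $\nabla\in\Z[z]$. There is a fibered link of type $(g,m)$ with invariants $\lambda,\rho$ and Conway polynomial $\nabla$ if and only if
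\begin{enumerate}
\item[(A)] $\lambda+\rho=2g+m-1$;
\item[(B)] the leading term of $\nabla$ is $(-1)^\lambda z^{\lambda+\rho}$;
\item[(C)] $\nabla\in z^{m-1}\Z[z^2]$, and $\nabla(0)=1$ if $m=1$.
\end{enumerate}
The link can be chosen so that its Seifert form depends only on $(g,m,\nabla)$. For each of the six remaining types, \emph{(A)--(C)} are necessary but not sufficient.
\end{mainthm}

There are only four fibered knots of genus at most $1$, so this gives the complete list of triples $(\nabla,\lambda,\rho)$ of fibered knots. If the polynomial is ignored, every type can be handled.

\begin{introA}
There is a fibered link of type $(g,m)$ with invariants $\lambda,\rho$ if and only if $\lambda+\rho=2g+m-1$, and either $\lambda+\rho\ge3$ or $\lambda,\rho\ge0$.
\end{introA}

\begin{introB}
Every overtwisted contact structure on $S^3$ is supported by fibered links of every type with $\mu\ge3$; in particular, by a knot of genus $2$.
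\end{introB}

Neumann and Rudolph \cite{NR1,NR3} showed that $\lambda$ is not determined by the Seifert form, and that it can be any integer. Etnyre and Ozbagci \cite{EO} realized all values with planar fibers and $m\le6$, and Lekili \cite{L} did so with type $(0,4)$. By Hopf plumbing, Lekili's theorem gives all values of $\lambda$ whenever $g+m\ge4$. So the new cases of \ref{pages} and \ref{contact} are the types $(1,2)$ and $(2,1)$. For knots of genus $2$, Abe and Tagami \cite{AT} (see \cite[\S4]{T}) had obtained the values $\lambda=2-n-n^2$. The polynomial alone, with no control of $\lambda$, was realized by Burde \cite{B} for knots; for links see Kanenobu \cite{K} and Stoimenow \cite{Sto}.

In \S1 we prove the necessity of (A)--(C) and compute the effect on $\lambda$ of certain products of Dehn twists. In \S2 we add three bands to any fiber surface other than the disk, and deform the result so that $\lambda$ changes by an arbitrary even integer while the Seifert form stays fixed. The existence statements follow in \S3. In \S4 we find a further relation, valid in genus $1$, which accounts for the exceptional types $(1,2)$ and $(1,3)$.

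\section{Seifert forms and rotation numbers; the effect of twisting on $\lambda$}

An \emph{open book} $(F,\phi)$ is a compact connected oriented surface with a diffeomorphism that is the identity near $\Bd F\neq\emptyset$. It determines a closed $3$-manifold $M(F,\phi)$ and a contact structure $\xi$ on it. If $M(F,\phi)=S^3$ we call $(F,\phi)$, or just $F$, a \emph{fiber surface}, and write $\lambda(F)$ for $\lambda$ of its binding. The right-handed Dehn twist along $c$ is $t_c$, and intersection numbers are signed so that $t_c(x)=x+(x\cdot c)c$ in homology. We use the same letter for a curve and its class.

The Seifert form is $\theta(x,y)=\lk(x,y^+)$, and
\[
\nabla(F)=\det(s^{-1}\theta-s\theta^T),\qquad z=s-s^{-1}.
\]
The Hopf bands $H_\pm$ have $\theta=(\mp1)$ and $\nabla=\pm z$; also $\lambda(H_+)=0$ and $\lambda(H_-)=1$. The \emph{variation} $H_1(F,\Bd F)\to H_1(F)$, $\alpha\mapsto\phi(\alpha)-\alpha$, has cokernel $H_1(M(F,\phi))$. For a fiber surface it is inverse to $\theta$, up to sign and duality, and so determines $\theta$.

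\begin{machinery}\label{facts}
We use the following known facts.

(1) $\lambda(F)=d_3(\xi)+\frac12$, where $d_3$ is Gompf's invariant, equal to $-\frac12$ for the standard structure \cite[\S2.2]{H}, \cite[\S3]{T}.

(2) Taking the mirror image exchanges $\lambda$ and $\rho$ \cite[4.4]{R}, and replaces $\nabla(z)$ by $\nabla(-z)$.

(3) Given proper arcs $\alpha_i\subset F_i$, the \emph{plumbing} $F_1*F_2$ identifies square neighborhoods of $\alpha_1$ and $\alpha_2$ so that the two arcs cross. Then
\[
M(F_1*F_2,\phi_1\phi_2)=M(F_1,\phi_1)\,\#\,M(F_2,\phi_2),
\]
with the $F_i$ on opposite sides of the summing sphere, meeting it in the square \cite{St,Ga}. For fiber surfaces, $\lambda$ is additive under plumbing \cite{NR1}. Boundary connected sum is a special case.

(4) Every fiber surface is obtained from the disk by plumbing and deplumbing Hopf bands \cite{GG}.
\end{machinery}

Write $F|\alpha$ for $F$ cut along $\alpha$. The next two lemmas are standard; for the second, compare \cite{NR2}.

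\begin{lemma}\label{plumb}
For a plumbing of connected Seifert surfaces along nonseparating arcs,
$\nabla(F_1*F_2)=\nabla(F_1)\nabla(F_2)+\nabla(F_1|\alpha_1)\nabla(F_2|\alpha_2)$.
\end{lemma}

\begin{proof}
Extend a basis of $H_1(F_i|\alpha_i)$ by one curve crossing $\alpha_i$ once. The Seifert matrix of $F_1*F_2$ is the block sum of those of the $F_i$, with one further entry $\pm1$ pairing the two added curves. So $s^{-1}\theta-s\theta^T$ has two nonzero entries outside the diagonal blocks, and their product is $-1$. Expand the determinant.
\end{proof}

\begin{lemma}\label{necessary}
Every fibered link satisfies \emph{(A)--(C)}.
\end{lemma}

\begin{proof}
(A) is Rudolph's theorem and (C) holds for all links. The coefficient of $z^\mu$ in $\nabla$ is $\det(-\theta)$. Both it and $(-1)^\lambda$ equal $1$ for the disk, and both are multiplied by $\pm1$ when $H_\pm$ is plumbed on. So (B) follows from \ref{facts}(4).
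\end{proof}

A \emph{framing} of $F$ is a homotopy class of oriented trivializations of $TF$. Framings form an affine space over $H^1(F;\Z)$. A framing gives each oriented simple closed curve a winding number $\rot(c)$. We have (cf.\ \cite{HJ})
\begin{equation}\label{wind}
\rot(t_c(x))-\rot(x)=(x\cdot c)\rot(c),\qquad \sum_{c\subset\Bd Z}\rot(c)=\chi(Z)
\end{equation}
for any subsurface $Z$ with its boundary orientation. The first formula also holds for a proper arc $x$, since the difference of the winding numbers of two arcs that agree near their ends is well defined. Call a framing \emph{$\phi$-invariant} if $\rot(\phi(\alpha))-\rot(\alpha)=0$ for every proper arc $\alpha$. Invariance is preserved by composing maps, and by extending a map by the identity to a larger framed surface.

Away from the binding, projection along a Reeb field transverse to the pages identifies $\xi$ with the tangent planes of the pages. On $S^3$ the bundle $\xi$ has a trivialization, unique up to homotopy. So a fiber surface has a \emph{canonical framing}. Its winding numbers are the rotation numbers of Legendrian curves on the page.

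\begin{lemma}\label{framing}
The canonical framing of a fiber surface $(F,\phi)$ is its only $\phi$-invariant framing.
\end{lemma}

\begin{proof}
Let $\alpha$ be an arc in the page, ending radially on a thin tube around the binding. Carry it once around the fibration, to $\phi(\alpha)$, with its ends moving along meridians. The change in its winding number is the difference between the angles through which its two end tangents turn, measured in the trivialization of $\xi$. That trivialization extends over the meridian disks, so each end tangent turns exactly once, in the same sense. Hence the canonical framing is invariant. Two invariant framings differ by a cohomology class that vanishes on the image of the variation, and this image is all of $H_1(F)$.
\end{proof}

The simplest case of the next proposition is a Stallings twist, whose effect on $\lambda$ was studied in \cite[Theorem 7.1]{NR3}.

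\begin{proposition}\label{twist}
Let $(F,\phi)$ and $(F,h\phi)$ be fiber surfaces, where $h=\prod_{i=1}^N t_{c_i}^{\e_i}$, $\e_i=\pm1$, and the $c_i$ are nonzero in $H_1(F)$. Let $\theta$ and $r_i=\rot(c_i)$ refer to $(F,\phi)$ and its canonical framing. Suppose that $a\in H_1(F)$ has $\theta(a,a)=0$, that all intersection numbers among $a,c_1,\dots,c_N$ vanish, and that for some integers $n,k$,
\[
\sum\e_i\,c_i\otimes c_i=n\,a\otimes a,\qquad \sum\e_ir_ic_i=ka .
\]
Then $h\phi$ has the same variation as $t_a^n\phi$, and
\[
\lambda(F,h\phi)-\lambda(F,\phi)=-\tfrac14\sum\e_i(r_i^2-1).
\]
\end{proposition}

\begin{proof}
For an arc $\alpha$ we have $h(\alpha)-\alpha=\sum\e_i(\alpha\cdot c_i)c_i=n(\alpha\cdot a)a$. This gives the first assertion.

Put $G=\operatorname{diag}(\e_i)$ and $L=(\theta(c_i,c_j))$, a symmetric matrix. Let $r=(r_i)$ and $d=(\theta(c_i,a))$ be column vectors. The contact structure of $(F,h\phi)$ is obtained from $\xi$ by contact $(-\e_i)$-surgeries on Legendrian realizations of the $c_i$ in successive pages \cite[\S3]{EO}. The linking matrix of this surgery is $L-G$. By \cite[\S3]{DGS}, the change in $d_3$ is
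\begin{equation}\label{dgs}
\tfrac14\bigl(r^T(L-G)^{-1}r-3\sign(L-G)-2N\bigr)+\#\{i:\e_i=-1\}.
\end{equation}
(There the surgery starts from the standard sphere. Every contact structure on $S^3$ is obtained from the standard one by contact surgery, and each term is additive when cobordisms are stacked along $S^3$, so the formula holds for any $\xi$.)

The hypotheses give
\[
LGL=n\,dd^T,\qquad LGd=0,\qquad LGr=kd,\qquad r^TGd=0 .
\]
By the first two, $(LG)^3=0$. So $tL-G=(tLG-I)G$ is invertible for all real $t$, and $\sign(L-G)=\sign(-G)=-\sum\e_i$. By the middle two, $(L-G)(-Gr-kGd)=r$. By the last, therefore, $r^T(L-G)^{-1}r=-\sum\e_ir_i^2$. Thus \eqref{dgs} equals $\frac14(-\sum\e_ir_i^2+3\sum\e_i-2\sum\e_i)$. Apply \ref{facts}(1).
\end{proof}

\section{Three extra bands; varying $\lambda$ with the Seifert form fixed}

\begin{example}\label{pants}
Let $P$ be a pair of pants with boundary circles $\delta_1,\delta_2,\delta_3$, and let $u,v,w$ be interior curves parallel to them, with the same orientations. Write $P(p_1,p_2)$ for the open book $(P,t_u^{p_1}t_v^{p_2}t_w^{-1})$. Its manifold is a Dehn filling of $P\times S^1$. The third meridian meets the circle factor once, so the third filling produces $T^2\times I$. Hence $\delta_1$ and $\delta_2$ are the cores of a genus one Heegaard splitting. In the basis $u,v$ the variation has matrix
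\[
\begin{pmatrix}p_1-1&-1\\-1&p_2-1\end{pmatrix},
\]
whose inverse, in the unimodular case, is $-\theta$. We need three cases.

(1) $P(2,2)$ is an open book of $S^1\times S^2$.

(2) $P(3,2)$ is a fiber surface with $\theta(u,u)=\theta(u,v)=-1$. It has $d_3=\frac32$ \cite[proof of Lemma 5.5]{EO}, that is, $\lambda=2$.

(3) $P_k:=P(k+1,1)$ is a fiber surface with $\theta=\left(\begin{smallmatrix}0&1\\1&k\end{smallmatrix}\right)$. Let $\alpha,\beta$ be disjoint arcs from $\delta_3$ to $\delta_1,\delta_2$ respectively. Then
\[
\nabla(P_k)=-z^2,\quad\nabla(P_k|\alpha)=-kz,\quad\nabla(P_k|\beta)=0,\quad\nabla(P_k|\alpha|\beta)=1 .
\]
\end{example}

\begin{construction}\label{construction}
Let $\tau\subset P$ be an arc from $\delta_1$ to $\delta_3$ that crosses $u$ once and misses $v$. Let $\sigma\subset P$ be an arc disjoint from $\tau\cup u$, of one of two kinds:
\begin{enumerate}
\item[(I)] $\sigma$ joins $\delta_2$ to $\delta_3$;
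\item[(II)] $\sigma$ cuts off a small disk at $\delta_2$.
\end{enumerate}
Attach a band to $P$ at the ends of $\sigma$, obtaining an oriented surface $B$. It has type $(1,2)$ in case (I) and $(0,4)$ in case (II). Let $a$ be the union of $\sigma$ and the core of the band.

Choose an arc $\eta\subset P$ from an interior point of $\sigma$ to the point $u\cap\tau$, otherwise disjoint from $\sigma\cup\tau\cup u$. It reaches $u$ from the side away from $\delta_1$. Let $b$ be the band sum of $a$ and $u$ along $\eta$. The curves $u,a,b$ bound a pair of pants, and we orient them as its boundary. This agrees with the given orientation of $u$, and $u+a+b=0$ in homology. Put
\[
B_n=(B,\ t_a^n\,t_b^{-1}\,t_u^3t_v^2t_w^{-1}).
\]
As $b$ runs once over the band, $B_0$ is a plumbing of $P(3,2)$ and a copy of $H_-$ with core $b$. So $B_0$ is a fiber surface, and $\lambda(B_0)=3$.

Now let $(R,\phi_R)$ be any fiber surface with a nonseparating arc $\alpha$. Let $F=B*R$ be the plumbing along $\tau$ and $\alpha$. Choose a simple closed curve $e\subset R$ that crosses $\alpha$ once, placed so that $e\cap B=\tau$. Then $e$ misses $a$ and crosses $u$ once, at the end of $\eta$. Let $e'$ be the band sum of $a$ and $e$ along $\eta$. The curves $e,a,e'$ also bound a pair of pants, on the same side of $a$ as before; orient them as its boundary. For $x\cdot a=0$ we have
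\begin{equation}\label{push}
t_{e'}^{-1}t_e(x)=x+(x\cdot e)(e+e')=x-(x\cdot e)a .
\end{equation}
Let $f=(t_{e'}^{-1}t_e)^{\pm1}$, with the sign chosen so that $f(u)=u+a$ in homology. For $n,q\in\Z$ put $u_q=f^q(u)$, $b_q=f^q(b)$, and
\[
\phi_{n,q}=t_a^{\,n+2q}\;t_{b_q}^{-1}\;t_{u_q}\;\psi,\qquad\text{where }\psi=t_u^2t_v^2t_w^{-1}\phi_R .
\]
Thus $(F,\phi_{n,0})=B_n*R$.
\end{construction}

\begin{proposition}\label{sphere}
For all $n$ and $q$, $M(F,\phi_{n,q})=S^3$, and $a$ is unknotted in it.
\end{proposition}

\begin{proof}
We show that surgery on $a$ with the page framing gives $S^1\times S^2$, and that the dual knot meets a nonseparating sphere once.

Let $Z$ be the part of a regular neighborhood of $a\cup\eta\cup u\cup e$ in $F$ that lies on the $\eta$ side of $a$. It has genus $1$ and two boundary circles, one of which is $a$. We may assume that it contains $b$ and $e'$. Then $\phi_{n,q}=h\psi$, where
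\[
h=t_a^{\,n+2q}f^q\,(t_b^{-1}t_u)\,f^{-q}
\]
is supported in the interior of $Z$.

First consider $M(P*R,\psi)$. By \ref{facts}(3) and \ref{pants}(1) it is $S^1\times S^2$, and $R$ lies in a ball $D$ that meets $u$ only in an arc of $\Bd D$. A regular neighborhood of $u\cup D$ is therefore a tubular neighborhood of $u$. As $u$ is parallel to $\delta_1$, this is one side of a genus one Heegaard splitting of $S^1\times S^2$, and its meridian bounds a disk on the other side too. So there is a nonseparating sphere $S$ that meets $u\cup e$ transversely in a single point, which lies on $u\setminus e$.

Next let $Y$ be the result of surgery on $a\subset M(F,\psi)$ with the page framing, and let $a^*$ be the core of the surgery torus. In terms of $4$-dimensional handles, adding the band to $P*R$ attaches a $1$-handle at the ends of $\sigma$, and the surgery attaches a $2$-handle that cancels it. All this happens in a ball around $\sigma$ that misses $u\cup e$. So $Y\cong M(P*R,\psi)$ by a diffeomorphism that is the identity near $u\cup e$, and we regard $S$ as lying in $Y$.

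In $Y$, a meridian disk of the surgery torus caps off the boundary circle $a$ of $Z$. This gives a one-holed torus $X$ that meets $a^*$ in one point $p$. Since $\psi$ is the identity on the band, the cocores of the band in all the pages form a sphere in $M(F,\psi)$, which meets $a$ once. After the surgery this sphere becomes a disk $\Delta$ bounded by $a^*$. It meets $X$ in a single arc, from $p$ to $\Bd X$. Hence $X\cup\Delta$ collapses to $X$, and $X$ to $u\cup e$. Shrink $X\cup\Delta$ accordingly by an ambient isotopy, bringing $\Delta$, the cap and $\eta$ into a small ball around $u\cap e$. Now $S$ misses $a^*$, and meets $X$ in a single arc $\kappa$. This arc crosses $u$ once and misses $e$, $\eta$ and the cap.

Finally, page-framed surgery on $a\subset M(F,h\psi)$ gives the manifold obtained by cutting $Y$ along $X$ and regluing by the extension $\bar h$ of $h$ over the cap. As a mapping class of $(X,p)$, the twist $t_a$ is trivial. The curves $u$ and $b$ bound an annulus in $X$ containing $p$. So $t_b^{-1}t_u$ pushes $p$ around a loop $\omega_u$ that runs along $\eta$, once around $u$, and back \cite[\S4.2]{FM}. Likewise $f$ pushes $p$ around a loop $\omega_e$ that runs along $\eta$, once around $e$, and back. Thus $\bar h$ pushes $p$ around a conjugate $\omega$ of $\omega_u$ by a power of $\omega_e$. This loop crosses $\kappa$ exactly once.

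If $p$ is forgotten, $\bar h$ is isotopic to the identity rel $\Bd X$. Absorbing the isotopy in a thin collar $X\times I$ identifies the reglued manifold with $Y$. The dual knot becomes $a^*$ with the segment $p\times I$ replaced by the graph of $\omega^{\pm1}$, so it meets $S$ exactly once. By the light bulb trick it is isotopic to $S^1\times\{\mathrm{pt}\}$. Its exterior, which is also the exterior of $a$, is thus a solid torus. And $M(F,h\psi)$, being an integral surgery on $S^1\times\{\mathrm{pt}\}$, is $S^3$.
\end{proof}

\begin{theorem}\label{family}
The Seifert form of the fiber surface $(F,\phi_{n,q})$ is independent of $q$, and
\[
\lambda(F,\phi_{n,q})=\lambda(R)+3-2n-2q .
\]
Each $B_n$ is a fiber surface, with $\lambda(B_n)=3-2n$.
\end{theorem}

\begin{proof}
We apply \ref{twist} to $(F,\phi_{0,0})=B_0*R$. Since $B_0$ is a plumbing, one of $\theta(b,\cdot)$ and $\theta(\cdot,b)$ vanishes on $H_1(P)$. As $u\cdot b=0$, both vanish on $u$. Hence
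\[
\theta(a,a)=\theta(u,u)+\theta(b,b)=-1+1=0.
\]

We have $H_1(F)=\langle u,v,b\rangle\oplus H_1(R)$. So the canonical framing of $R$ extends to a framing of $F$ with
\[
\rot(u)=2,\qquad\rot(v)=3,\qquad\rot(b)=0 .
\]
By \eqref{wind}, $\rot(w)=-6$ and $\rot(a)=-3$. This framing is invariant under $t_b$ and under $\phi_R$. The map $t_u^3t_v^2t_w^{-1}$ changes the winding number of an arc $x$ by $6\,x\cdot(u+v+w)=0$. So the framing is $\phi_{0,0}$-invariant, and by \ref{framing} it is the canonical one.

Again by \eqref{wind}, $\rot(e)+\rot(e')=2$. Comparing with \eqref{push}, we see that each application of $f$ adds $a$ to the class of $u_q$ and subtracts $2$ from its winding number. The class and winding number of $b_q$ follow because $u_q,a,b_q$ bound a pair of pants. Now
\[
\phi_{n,q}=t_a^{\,n+2q}\,t_{b_q}^{-1}\,t_{u_q}\,t_u^{-1}\,t_b\;\phi_{0,0},
\]
and the data for these twists are as follows.
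\[
\begin{array}{l|ccccc}
\text{curve}&a&b_q&u_q&u&b\\ \hline
\text{exponent}&n+2q&-1&1&-1&1\\
\text{class}&a&-u-(q+1)a&u+qa&u&-u-a\\
\rot&-3&2q&2-2q&2&0
\end{array}
\]
All the classes lie in the span of $u$ and $a$, and $u\cdot a=0$. From the table,
\begin{gather*}
\sum\e_i\,c_i\otimes c_i=n\,a\otimes a,\qquad \sum\e_ir_ic_i=-(3n+2q)a,\\
\sum\e_i(r_i^2-1)=8(n+2q)-4q^2+(2-2q)^2-4=8(n+q).
\end{gather*}
By \ref{sphere} and \ref{twist}, the assertions about $\phi_{n,q}$ follow. Those about $B_n$ follow from the case $q=0$ and \ref{facts}(3).
\end{proof}

\section{Realization of $\lambda$, $\rho$, and $\nabla$}

\begin{lemma}\label{blocks}
In case \emph{(I)}, $\nabla(B_n)=(1-n)z-z^3$, and $\nabla(B_n|\tau)$ is a polynomial $C\in\{1,\,1-2z^2\}$ independent of $n$. In case \emph{(II)}, $\nabla(B_n)=-z^3$ and $\nabla(B_n|\tau)=-z^2$.
\end{lemma}

\begin{proof}
Recall that $a=-u-b$, and that in $B_0$ one of $\theta(b,\cdot)$, $\theta(\cdot,b)$ vanishes on $H_1(P)$. By \ref{pants}(2), $\theta(a,u)=\theta(u,a)=1$, and one of $\theta(a,v)$, $\theta(v,a)$ equals $1$. The other, say $j$, differs from $1$ by $\pm a\cdot v$. So $j\in\{0,2\}$ in case (I), and $j=1$ in case (II).

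The surface $B_n$ is obtained from $B_0$ by $(-1/n)$-surgery on a pushoff of $a$. Its Seifert form is therefore $\theta_n=\theta+n\,l\otimes l$, where $l$ is linking number with that pushoff. Here $l(a)=0$ and $l(u)=1$. The classes $a,v$ form a basis of $H_1(B|\tau)$, and $\theta_n(a,a)=0$, so
\[
\nabla(B_n|\tau)=-(s^{-1}-js)(js^{-1}-s)=(j-1)^2-jz^2 .
\]
The leading term of $\nabla(B_n)$ is $-z^3$ because $\lambda(B_n)$ is odd. In case (II) there is no other term, by (C). In case (I) the coefficient of $z$ is the linking number of the two boundary circles, which is $-\theta_n(u,u)=1-n$.
\end{proof}

Call $\nabla$ \emph{admissible} for $(g,m)$ if it satisfies (C) and has leading term $\pm z^{2g+m-1}$. Call a fiber surface $F$ \emph{flexible} if every integer congruent to $\lambda(F)$ modulo $2$ is $\lambda$ of some fiber surface with the same type and Seifert form. In view of \ref{necessary}, the existence part of the Theorem of \S0 amounts to the following.

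\begin{proposition}\label{realize}
If $g\ge2$ or $m\ge4$, every polynomial admissible for $(g,m)$ is the Conway polynomial of a flexible fiber surface of type $(g,m)$.
\end{proposition}

\begin{proof}
By \ref{family}, every plumbing $B_n*R$ as in \ref{construction} is flexible. Flexibility is preserved by mirror images. It is also preserved by boundary connected sum with $H_+$, which raises $m$ by one and multiplies $\nabla$ by $z$. So it suffices to treat the four cases below. When $m$ is even the mirror image has polynomial $-\nabla$, so one sign of the leading coefficient is enough.

\emph{Type $(g,2)$, $g\ge2$.} Start with $F_1=B_n$ of kind (I), and $\tau_1=\tau$. Let $F_{i+1}=F_i*P_{k_i}$, plumbed along $\tau_i$ and the arc $\alpha$ of \ref{pants}(3), and let $\tau_{i+1}$ be the arc $\beta\subset P_{k_i}$. Then $F_{i+1}|\tau_{i+1}=F_i*(P_{k_i}|\beta)$. By \ref{plumb} and induction,
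\[
\nabla(F_i|\tau_i)=C,\qquad\nabla(F_{i+1})=-z^2\nabla(F_i)-k_izC .
\]
Since $C(0)\ne0$, the boundary of $F_i|\tau_i$ is connected, so $F_i$ has two boundary circles. Its first Betti number is $2i+1$, so it has type $(i,2)$. We get
\[
\nabla(F_g)=(-z^2)^{g-1}\bigl((1-n)z-z^3\bigr)-zC\sum_{i=1}^{g-1}k_i(-z^2)^{g-1-i}.
\]
As $\deg C\le2$, the leading term is $(-1)^gz^{2g+1}$. As $C(0)=1$, we can choose $k_{g-1},\dots,k_1,n$ in turn so as to prescribe the coefficients of $z,z^3,\dots,z^{2g-1}$. This much holds for every $g\ge1$. If $g\ge2$, then $F_g=B_n*R$ with $R=P_{k_1}*\dots*P_{k_{g-1}}$, so $F_g$ is flexible.

\emph{Type $(g,1)$, $g\ge2$.} Let $\nabla$ be admissible. Then $(\nabla-C)/z$ is an odd polynomial with leading term $\pm z^{2g-1}$. By the previous paragraph, for one choice of sign there is an $F_{g-1}$ with $\pm z\nabla(F_{g-1})=\nabla-C$. Plumb $H_\pm$ to $F_{g-1}$ along $\tau_{g-1}$ and a spanning arc of $H_\pm$. By \ref{plumb} the result has polynomial $\nabla$, and hence type $(g,1)$. It has the form $B_n*R$, so it is flexible.

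\emph{Type $(1,4)$.} Plumb $B_0$ of kind (II) to $P_k$ along $\tau$ and $\alpha$. Both summands are planar, so the intersection form of the result has rank $2$. The first Betti number is $5$, so the type is $(1,4)$. The surface is flexible, and its polynomial is $z^5+kz^3$ by \ref{plumb}.

\emph{Type $(0,4)$.} The surfaces $B_n$ of kind (II) have polynomial $-z^3$ and realize every odd $\lambda$. Their Seifert forms are symmetric and unimodular, of rank $3$ and determinant $1$. They are indefinite, since $a$ is isotropic. By the classification of indefinite unimodular forms they are all isomorphic.
\end{proof}

\begin{theorem}\label{pages}
There is a fibered link of type $(g,m)$ with invariants $\lambda,\rho$ if and only if $\lambda+\rho=2g+m-1$, and either $\lambda+\rho\ge3$ or $\lambda,\rho\ge0$.
\end{theorem}

\begin{proof}
The fiber surfaces with $\mu\le2$ are classified, and all have $0\le\lambda\le\mu$; see \cite[Lemmas 5.1, 5.5]{EO} for planar ones and \cite[4.5]{R} for type $(1,1)$. Plumbings of Hopf bands realize these values for each such type.

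Let $\mu\ge3$. By \ref{realize} only the types $(1,2)$ and $(1,3)$ remain. The $B_n$ of kind (I) have $\lambda=3-2n$, and their mirror images have $\lambda=2n$. This settles type $(1,2)$. Boundary connected sum with $H_+$ settles type $(1,3)$.
\end{proof}

\begin{corollary}\label{contact}
Every overtwisted contact structure on $S^3$ is supported by fibered links of every type with $\mu\ge3$; in particular, by a knot of genus $2$.
\end{corollary}

\begin{proof}
Each surface used above with $\mu\ge3$ contains the curve $a$. This curve is nonzero in homology, is unknotted by \ref{sphere}, and has $\theta(a,a)=0$. Its Legendrian realization is an unknot with Thurston--Bennequin number $0$, so the contact structure is overtwisted. By \cite{E}, an overtwisted structure on $S^3$ is determined by $d_3=\lambda-\frac12$.
\end{proof}

\section{Genus one; the exceptional types}

Let $W_0\to D^2$ be an achiral Lefschetz fibration with torus fiber and essential vanishing cycles. Let $A\in SL_2(\Z)$ be its boundary monodromy, and $\nu$ the number of positive minus the number of negative critical points. Put
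\[
\Phi(A)=-3\sign(W_0)-2\nu .
\]
A fibration of this kind over $S^2$ has signature $-\frac23\nu$ \cite{Ma}. By additivity of the signature, $\Phi(A)$ depends only on the conjugacy class of $A$. Up to normalization it is Meyer's function \cite{Me}.

\begin{theorem}\label{genusone}
Let $(F,\phi)$ be a fiber surface of type $(1,m)$ with boundary circles $\delta_1,\dots,\delta_m$. Let $A\in SL_2(\Z)$ be the monodromy of the capped-off torus, and let $Q$ be the symmetric form $(\theta(\delta_i,\delta_j))$ on $\Z^m$. Then for some $y\in\Z^m$,
\[
4\lambda(F)=2m+2+\Phi(A)+3\sign(Q)-Q(y,y).
\]
\end{theorem}

\begin{proof}
Write $\phi$ as a product of $N$ twists, $N_-$ of them left-handed, along nonseparating curves and (if $m>1$) boundary-parallel curves \cite[\S4.4]{FM}. Let $\nu$ and $k$ be the exponent sums of the two kinds. Let $W$ be the corresponding achiral Lefschetz fibration, that is, $F\times D^2$ with $N$ $2$-handles attached. Then $\Bd W=S^3$ and $\chi(W)=N-m$. By \cite[\S3]{EO} and \ref{facts}(1),
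\begin{equation}\label{eo}
\begin{aligned}
4\lambda(F)-2&=c^2-3\sign(W)-2\chi(W)+4N_-\\
&=c^2-3\sign(W)+2m-2\nu-2k .
\end{aligned}
\end{equation}
Here $c\in H^2(W)$ is represented by the cochain that assigns to each $2$-handle the winding number of its curve. Any framing of $F$ may be used, since a change of framing alters the cochain by a coboundary. We use the restriction of the flat framing of the capped-off torus. Then nonseparating curves have winding number $0$, and boundary-parallel curves have $\pm1$.

Attach $2$-handles to $W$ along the $\delta_i$ with the page framing, obtaining $\overline W$. Their linking matrix is $Q$. They cap off the fibers, so that the boundary-parallel vanishing cycles become trivial. Thus $\overline W$ is the torus fibration $W_0$ given by the nonseparating twists, blown up once for each boundary twist. The exceptional sphere $E_j$ has square $-1$ for a right-handed twist and $+1$ for a left-handed one. We have two orthogonal decompositions,
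\[
H_2(\overline W)=H_2(W)\oplus(\Z^m,Q)=H_2(W_0)\oplus\bigoplus\Z E_j .
\]
Hence $\sign(W)=\sign(W_0)-k-\sign(Q)$.

Extend the cochain by zero over the new handles. The resulting class vanishes on $H_2(W_0)$ and is $\pm1$ on each $E_j$. So it is given by intersection with a class $E=\sum\pm E_j$, and $E\cdot E=-k$. Write $E=x+y$ with $x\in H_2(W)$ and $y\in\Z^m$. Then $c$ is dual to $x$, so $c^2=-k-Q(y,y)$. Substituting in \eqref{eo}, the terms in $k$ cancel and the formula follows.
\end{proof}

\begin{corollary}\label{exceptions}
For each type with $g\le1$ and $m\le3$, there are data satisfying \emph{(A)--(C)}, with $\lambda=11$, that no fibered link realizes.
\end{corollary}

\begin{proof}
For $g=0$ take $\nabla=-z^{m-1}$ and apply \ref{pages}, if $m>1$. If $m=1$, condition (C) forces $\nabla=1$, so that $\lambda$ is even; for this one type read $\lambda=12$ in the statement, and apply \ref{pages} again.

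Let $g=1$ and $\nabla=z^{m-1}(\gamma+\e z^2)$ with $\e=\pm1$. The characteristic polynomial of the monodromy is $(t-1)^{m-1}(t^2-(\tr A)t+1)$. Up to a unit it is $\nabla$, with $t=s^2$, so $\tr A=2-\e\gamma$. The form $Q$ is the sum of a zero form of rank one and $Q'=(\theta(\delta_i,\delta_j))_{i,j<m}$. Extend $\delta_1,\dots,\delta_{m-1}$ to a basis of $H_1(F)$. Dividing the corresponding rows of $s^{-1}\theta-s\theta^T$ by $z$ and putting $s=1$ shows that $\det(-Q')=\gamma$.

Now take $\nabla=z^{m-1}(1-z^2)$. After summing with copies of $H_+$ we may assume $m=3$. Then $\tr A=3$. There is one conjugacy class of trace $3$ in $SL_2(\Z)$, that of the figure-eight knot. That knot has $\lambda=1$, so \ref{genusone} gives $\Phi(A)=0$. The form $Q'$ has rank $2$ and determinant $1$, so $Q'\cong\pm I$. By \ref{genusone}, either $4\lambda-2$ or $14-4\lambda$ is a sum of two squares. For $\lambda=11$ these numbers are $42$ and $-30$, and neither is.
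\end{proof}

Together, \ref{necessary}, \ref{realize} and \ref{exceptions} prove the Theorem of \S0.

\begin{remarks}
(1) For types $(1,2)$ and $(1,3)$ the failure is drastic. Fix $\nabla=z^{m-1}(\gamma+\e z^2)$ with $\gamma\ne0,\pm4$, and with $-\gamma$ not a square if $m=3$. Then $A$ and $Q'$ each fall into finitely many classes. An anisotropic form of rank at most $2$ represents a set of integers of density zero. So by \ref{genusone}, the values of $\lambda$ that occur with this $\nabla$ have density zero, although by \ref{pages} every integer occurs with some $\nabla$. We have not determined these sets exactly.

(2) The Theorem provides one flexible Seifert form for each polynomial. Not every fiber surface in its range is flexible. The connected sum of a trefoil and any number of positive Hopf links has $Q\le0$, so \ref{genusone} bounds $\lambda$ from below among fibered links with that Seifert form. We do not know whether every fibered knot of genus at least $2$ is flexible; the torus knot $T(2,5)$ is a test case.
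\end{remarks}

\end{document}
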